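\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\br}[1]{\llbracket{#1}\rrbracket}
\renewcommand{\Pr}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{\vspace{-2em}Tree tilings in random regular graphs without the Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diskin, Hoshen and Zhukovskii proved that, given $\epsilon>0$ and a large fixed $d$, \textbf{whp} the random regular graph $G(n,d)$ can be tiled by any tree with at most $(1-\epsilon)d/\ln d$ vertices. We give a short proof of this asymptotically sharp result. It consists of three union bounds, one alteration and two applications of Hall's theorem, and it needs neither the Lov\'asz Local Lemma nor contiguity. The proof gives slightly more: for every $k\le(1-\epsilon)d/\ln d$, with probability $1-O(1/n)$ there are $k$ disjoint sets of $\lfloor n/k\rfloor$ vertices, every two of which are joined by a perfect matching.
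\end{abstract}

\section{Introduction}
A graph on $n$ vertices has room for at most $\lfloor n/k\rfloor$ vertex-disjoint copies of a $k$-vertex graph $H$. A family of copies attaining this bound is called an \textit{$H$-factor}.

In the binomial random graph, the study of factors began with the work of Erd\H{o}s and R\'enyi~\cite{ER} on perfect matchings. \L{}uczak and Ruci\'nski~\cite{LR} settled the case of trees, and Johansson, Kahn and Vu~\cite{JKV} found the order of the threshold for all strictly $1$-balanced $H$.

Our concern is $G(n,d)$, a uniformly random simple $d$-regular graph on $\br{n}\coloneqq\{1,\ldots,n\}$, where $d$ is fixed and $n\to\infty$ with $dn$ even. This graph has few short cycles, so among fixed connected graphs only trees can tile it. Path factors exist \textbf{whp}\footnote{With high probability, meaning with probability $1-o(1)$ as $n\to\infty$.} for $d\ge3$ by the Hamiltonicity theorem of Robinson and Wormald~\cite{RW}, and Assiyatun and Wormald~\cite{AsW} obtained $K_{1,3}$-factors for $d\ge4$. Large stars meet an obstruction. The centres of a star-factor dominate every covered vertex, while for large $d$, \textbf{whp} a dominating set of $G(n,d)$ needs at least $(1-\epsilon)n\log d/d$ vertices (see Alon and Wormald~\cite{AlW}). Diskin, Hoshen and Zhukovskii showed that every tree tiles $G(n,d)$ up to the size at which this obstruction appears.

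\begin{theorem}[\cite{DHZ}]\label{th: main}
Let $0<\epsilon<1$. There is $d_0$ such that, for each fixed $d\ge d_0$, \textbf{whp} $G(n,d)$ has a $T$-factor for all trees $T$ with $|V(T)|\le(1-\epsilon)d/\log d$.
\end{theorem}

The proof in~\cite{DHZ} assigns a set of vertices to each vertex of $T$ and finds perfect matchings along the edges of $T$. Most of the work goes into giving \emph{every} vertex about $d/|V(T)|$ neighbours in the relevant sets. This takes several rounds of the algorithmic Local Lemma~\cite{MT}, which must also keep the sets close to random and of equal size. Two shortcuts are pointed out in~\cite{DHZ}. The degree condition can be obtained from the two-stage Local Lemma argument of Dragani\'c and Krivelevich~\cite{DK} (see also the earlier work~\cite{FHKS} on disjoint dominating sets). The closeness to a random partition can be replaced by sprinkling, using the contiguity theorems in~\cite{J}. Together these give the simplest previous route that we know of. It still requires two rounds of the Local Lemma, a step that equalises the sizes without spoiling the degrees, and contiguity, which rests on small subgraph conditioning.

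We avoid all three by not asking for large degrees into the sets. Instead, we start from a fixed partition and repair Hall's condition directly. This gives the following statement, in which no tree appears.

\begin{theorem}\label{th: matchings}
Let $0<\epsilon<1$. There is $d_0$ such that the following is true for all fixed integers $d\ge d_0$ and $2\le k\le(1-\epsilon)d/\log d$. With probability $1-O(1/n)$, the graph $G(n,d)$ has disjoint vertex sets $V_1,\ldots,V_k$ of size $\lfloor n/k\rfloor$ with a perfect matching between $V_i$ and $V_j$ for all $i\ne j$.
\end{theorem}

A few comments are in order.
\begin{itemize}
\item One family of sets serves all trees on $k$ vertices, and $k$ need not divide $n$. The failure probability is polynomially small, as in~\cite{DHZ}; contiguity gives no such bound.
\item We prove existence only. The algorithm with running time $n^{1+o(1)}$, which is a separate theorem of~\cite{DHZ}, is not recovered here.
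\item Several of our ingredients have earlier sources. We take from~\cite{DHZ} the reduction to matchings between equal parts, and the separate treatment of small and large sets in Hall's condition. A similar reduction was used for almost perfect tree packings by Kelmans, Mubayi and Sudakov~\cite{KMS}. Yuster~\cite{Y} kept some vertices uncoloured and later used them, through the Local Lemma, to supply colours missing from neighbourhoods. Lemma~\ref{l: reservoir} adapts the textbook alteration for dominating sets~\cite[Chapter~1]{AS}. Removing a maximal non-expanding set, as in Lemma~\ref{l: bad}, is a standard device in work on expanders and tree embeddings (see, for example,~\cite{M}). Our contribution is the observation that these non-expanding sets are small all the way up to the sharp value of $k$, and can all be repaired by a single matching.
\end{itemize}

It is asked in~\cite{DHZ} whether Theorem~\ref{th: main} extends to $(n,d,\lambda)$-graphs with $\lambda=o(d)$. Our argument does not settle this, since for $k$ near $d/\log d$ our sets are too small for the expander mixing lemma to apply.

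\subsection{Organisation}
After fixing notation, we sketch the argument in Section~\ref{s: outline} and record the tools in Section~\ref{s: prelim}. Section~\ref{s: sets} constructs $V_1,\ldots,V_k$ in any regular graph with two expansion properties. Section~\ref{s: forest} checks these properties, and a third one, in $G(n,d)$ and deduces both theorems.

\subsection{Notation}
For vertex sets $A$ and $B$, which may intersect, $N(A)$ is the set of vertices with a neighbour in $A$, and $N(A,B)\coloneqq N(A)\cap B$. We let $e(A,B)$ count the edges joining a vertex of $A$ to a vertex of $B$, each edge once, and put $e(A)\coloneqq e(A,A)$. The same notation applies to multigraphs, with loops included. A vertex $v$ has $d(v,A)$ neighbours in $A$. Logarithms are natural, and the constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\epsilon$ and $d$.

\section{Proof outline}\label{s: outline}
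Fix disjoint sets $U_1,\ldots,U_k$ of size $m=\lfloor n/k\rfloor$ before looking at the graph. A union bound shows that large subsets of $U_i$ and $U_j$ are joined by an edge. So Hall's condition can fail only because of small sets, and this remains true if we change a small fraction of each $U_i$.

Now consider a set $A$ of $cm$ vertices anywhere in the graph, where $c$ is a small constant. There are roughly $k^{|A|}$ choices for $A$, and the probability that $A$ has no edge to a given large part of $U_i$ is roughly $e^{-|A|d/k}$. The bound on $k$ makes $ke^{-d/k}$ small, so every such $A$ has many neighbours in $U_i$. This is where the sharp constant enters. It follows that a maximal small set $X_i$ which fails to expand into $U_i$ has at most $cm$ vertices, and that all small sets avoiding $X_i$ do expand into $U_i$.

It remains to give each vertex of $X_i$ one private neighbour in the $i$-th set. We take these neighbours from a small reservoir, removed from the sets $U_i$ in advance. A vertex needs at most $k$ of them and has a constant fraction of its $d$ neighbours in the reservoir, so Hall's theorem provides them all at once. Adding vertices to a set cannot harm expansion into it. We may therefore bring every set up to size $m$ arbitrarily.

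\section{Preliminaries}\label{s: prelim}
We use Hall's theorem, the bound $\binom{n}{s}\le(en/s)^s$, and Chernoff's inequality in the form $\Pr(X<\mu/2)\le e^{-\mu/8}$ for a binomial random variable $X$ with mean $\mu$ (see~\cite[Appendix~A]{AS}).

In the \emph{configuration model}~\cite{B}, each vertex of $\br{n}$ receives $d$ points, and the $dn$ points are paired uniformly at random. Regarding the pairs as edges gives a multigraph $G^*$. Conditioned on being simple, $G^*$ is distributed as $G(n,d)$, and the probability that it is simple tends to $e^{-(d^2-1)/4}>0$ (see~\cite[Section~2]{W}). Hence, for every property $\mathcal{A}$,
\begin{equation}\label{eq: transfer}
\Pr\big(G(n,d)\in\mathcal{A}\big)=O\big(\Pr(G^*\in\mathcal{A})\big).
\end{equation}

\begin{lemma}\label{l: pairing}
Let $A\subseteq\br{n}$ and $t>0$. The following hold in $G^*$.
\begin{enumerate}[(a)]
\item If $B$ is disjoint from $A$, then $\Pr\big(e(A,B)=0\text{ and }d|A|-e(A)\ge t\big)\le e^{-t|B|/n}$.
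\item If $Y\supseteq A$ and $|Y|\le n/4$, then $\Pr\big(e(A,Y)\ge t\big)\le 2^{d|A|}(2|Y|/n)^t$.
\end{enumerate}
\end{lemma}
\begin{proof}
While $A$ has an unpaired point, take the first such point and reveal its partner, which is uniform among the other unpaired points. Each edge meeting $A$ is revealed in exactly one step, so there are $d|A|-e(A)$ steps.

Until a point of $B$ is used, each step picks a partner in $B$ with conditional probability at least $|B|/n$. The event in (a) requires $\lceil t\rceil$ initial steps that all miss $B$, so it has probability at most $(1-|B|/n)^t\le e^{-t|B|/n}$.

In (b), each step has at least $dn-2d|A|\ge dn/2$ possible partners, so it picks one in $Y$ with conditional probability at most $2|Y|/n$. If $e(A,Y)\ge t$, this happens at some $\lceil t\rceil$ steps, and there are at most $2^{d|A|}$ ways to choose these steps.
\end{proof}

\section{Sowing and grafting}\label{s: sets}
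We fix the parameters for the rest of the paper. Given $0<\epsilon<1$, put $\beta\coloneqq\epsilon/10$ and choose $0<c\le\beta$ so small that
\begin{equation}\label{eq: c}
2\big(16e\sqrt{c}\big)^{\beta/16}\le1.
\end{equation}
Let $d$ be large in terms of $\beta$ and $c$, let $2\le k\le(1-\epsilon)d/\log d$, and let $n$ be large in terms of $d$. Set
\[
L\coloneqq d/k,\qquad m\coloneqq\lfloor n/k\rfloor,\qquad a\coloneqq\lfloor cm\rfloor .
\]
By the bound on $k$ and the choice of $n$,
\begin{equation}\label{eq: parameters}
k\le d\le e^{(1-10\beta)L},\qquad dm/n\ge(1-\beta)L,\qquad a\ge cn/(2k).
\end{equation}
In particular, $L\ge\log d$ is large in terms of $\beta$ and $c$, and $m\ge n/d$. Finally, fix disjoint sets $U_1,\ldots,U_k\subseteq\br{n}$ of size $m$.

The aim of this section is the following deterministic statement.

\begin{proposition}\label{prop: main}
Let $G$ be a $d$-regular graph on $\br{n}$ with the following properties.
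\begin{enumerate}[label=(G\arabic*)]
\item $e(A,Y)<\beta d|A|/8$ whenever $A\subseteq Y\subseteq\br{n}$, $1\le|A|\le a$ and $|Y|\le2k|A|$.\label{g: sparse}
\item $|N(A,U_i)|\ge4\beta m$ whenever $i\in\br{k}$, $A\subseteq\br{n}$ and $|A|=a$.\label{g: expand}
\end{enumerate}
Then there are disjoint sets $V_1,\ldots,V_k\subseteq\br{n}$ of size $m$ such that, for every $i\in\br{k}$,
\begin{enumerate}[label=(P\arabic*)]
\item $|V_i\setminus U_i|\le\beta m$;\label{p: close}
\item $|N(A,V_i)|\ge|A|$ for every $A\subseteq\br{n}$ with $|A|\le2\beta m$.\label{p: hall}
\end{enumerate}
\end{proposition}

Throughout this section, $G$ is as in the proposition.

\subsection{Setting aside a reservoir}
\begin{lemma}\label{l: reservoir}
There is $R\subseteq\br{n}$ with $d(v,R)\ge\beta d/4$ for every vertex $v$ and $|R\cap U_i|\le\beta m$ for every $i\in\br{k}$.
\end{lemma}
\begin{proof}
Put each vertex into $R_0$ independently with probability $\beta/2$, and let $D$ be the set of vertices with fewer than $\beta d/4$ neighbours in $R_0$. Then $R\coloneqq R_0\cup N(D)$ satisfies the degree condition. By Chernoff's inequality, and since $m\ge n/d$,
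\[
\mathbb{E}|N(D)|\le dne^{-\beta d/16}\le\beta m/8.
\]
So $|N(D)|\le\beta m/4$ with probability at least $1/2$. By the law of large numbers, \textbf{whp} $|R_0\cap U_i|\le3\beta m/4$ for all $i\in\br{k}$. Any outcome in which both events occur gives the required set.
\end{proof}

Fix such an $R$, and for each $i\in\br{k}$ choose $S_i\subseteq U_i\setminus R$ of size exactly $m-\lfloor\beta m\rfloor$.

\subsection{Isolating the bad vertices}
\begin{lemma}\label{l: bad}
For each $i\in\br{k}$ there is a set $X_i$ of at most $a$ vertices such that $|N(A,S_i)|\ge|A|$ for every $A\subseteq\br{n}\setminus X_i$ with $|A|\le2\beta m$.
\end{lemma}
\begin{proof}
Let $X_i$ be a largest set satisfying $|X_i|\le a$ and $|N(X_i,S_i)|\le|X_i|$; the empty set is a candidate. Suppose that some $A$ violates the conclusion. Then $A'\coloneqq A\cup X_i$ is larger than $X_i$, and
\[
|N(A',S_i)|<|A|+|X_i|=|A'|\le3\beta m .
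\]
The choice of $X_i$ forces $|A'|>a$. But then \ref{g: expand} gives $|N(A',S_i)|\ge4\beta m-|U_i\setminus S_i|\ge3\beta m$, a contradiction.
\end{proof}

\subsection{Repairing and filling the sets}
Fix sets $X_i$ as in Lemma~\ref{l: bad}, and let $\mathcal{P}\coloneqq\{(v,i)\colon i\in\br{k},\ v\in X_i\}$. Note that $|\mathcal{P}|\le ka$.

\begin{lemma}\label{l: repair}
There is an injection $f\colon\mathcal{P}\to R$ such that $f(v,i)$ is adjacent to $v$ for all $(v,i)\in\mathcal{P}$.
\end{lemma}
\begin{proof}
We check Hall's condition. Let $\varnothing\ne\mathcal{Q}\subseteq\mathcal{P}$ and $s\coloneqq\lceil|\mathcal{Q}|/k\rceil\le a$. Each vertex occurs in at most $k$ pairs, so we can choose a set $A$ of $s$ vertices that occur in pairs of $\mathcal{Q}$. For $Y\coloneqq A\cup N(A,R)$ we have
\[
e(A,Y)\ge\frac12\sum_{v\in A}d(v,R)\ge\frac{\beta ds}{8}.
\]
By \ref{g: sparse}, $|Y|>2ks$, and thus $|N(A,R)|\ge ks\ge|\mathcal{Q}|$.
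\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: main}]
Let $Z_i\coloneqq\{f(v,i)\colon v\in X_i\}\subseteq R$. The $2k$ sets $S_1,Z_1,\ldots,S_k,Z_k$ are pairwise disjoint, and $|S_i|+|Z_i|\le m-\lfloor\beta m\rfloor+a\le m$. As $km\le n$, we can extend the sets $S_i\cup Z_i$ to disjoint sets $V_i$ of size $m$; we do so arbitrarily. Property \ref{p: close} holds because $V_i\cap U_i\supseteq S_i$. If $|A|\le2\beta m$, then Lemmas~\ref{l: bad} and~\ref{l: repair} give
\[
|N(A,V_i)|\ge|N(A\setminus X_i,S_i)|+|N(A\cap X_i,Z_i)|\ge|A\setminus X_i|+|A\cap X_i|=|A|,
\]
which is \ref{p: hall}.
\end{proof}

\section{Raising the forest}\label{s: forest}
We now verify the hypotheses of Proposition~\ref{prop: main} in $G(n,d)$, together with one property of large sets, and then find the matchings.

\subsection{Three typical properties}
By \eqref{eq: transfer}, it suffices to prove each of the following claims for $G^*$.

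\begin{claim}\label{c: sparse}
The probability that $G(n,d)$ violates \ref{g: sparse} is $O(1/n)$.
\end{claim}
\begin{proof}
Fix $s=|A|\in\br{a}$ and put $x\coloneqq ks/n\le c$. Enlarging $Y$ cannot decrease $e(A,Y)$, so we may assume that $|Y|=2ks=2xn\le n/4$. There are at most $\binom{n}{2ks}2^{2ks}\le(e/x)^{2ks}$ choices for $Y$ and $A\subseteq Y$. Since $L$ is large, $2k\le\beta d/16$. By Lemma~\ref{l: pairing}(b) and \eqref{eq: c}, a violation with $|A|=s$ has probability at most
\[
(e/x)^{\beta ds/16}\,2^{ds}\,(4x)^{\beta ds/8}=\Big(2(16ex)^{\beta/16}\Big)^{ds}\le x^{\beta ds/32}\le x^s\le\frac{ks}{n}\,2^{1-s}.
\]
The sum of these bounds over $s$ is at most $4k/n$.
\end{proof}

\begin{claim}\label{c: expand}
The probability that $G(n,d)$ satisfies \ref{g: sparse} but violates \ref{g: expand} is $e^{-\Omega(n)}$.
\end{claim}
\begin{proof}
Suppose that \ref{g: sparse} holds and that $A$ and $i$ violate \ref{g: expand}. Taking $Y=A$ in \ref{g: sparse} shows that $da-e(A)\ge(1-\beta)da$. The set $B\coloneqq U_i\setminus(A\cup N(A))$ is disjoint from $A$, has at least $(1-5\beta)m$ vertices, and satisfies $e(A,B)=0$. By Lemma~\ref{l: pairing}(a) and \eqref{eq: parameters}, a given triple $(i,A,B)$ has these properties with probability at most
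\[
\exp\big(-(1-\beta)(1-5\beta)\,a\,dm/n\big)\le e^{-(1-7\beta)La}.
\]
Since $a\ge cn/(2k)\ge cm/2$, the number of triples is at most $k\binom{n}{a}2^m\le k(Kk)^a$, where $K\coloneqq(2e/c)4^{1/c}$ depends only on $c$. Recalling that $k\le e^{(1-10\beta)L}$, the total probability is at most
\[
k\Big(Kke^{-(1-7\beta)L}\Big)^a\le k\Big(Ke^{-3\beta L}\Big)^a=e^{-\Omega(n)}.\qedhere
\]
\end{proof}

\begin{claim}\label{c: large}
With probability $1-e^{-\Omega(n)}$, the graph $G(n,d)$ has $e(A,B)>0$ for all $i\ne j$ and all $A\subseteq U_i$, $B\subseteq U_j$ with $|A|,|B|\ge\beta m$.
\end{claim}
\begin{proof}
There are at most $k^24^m$ such pairs $(A,B)$, and we always have $d|A|-e(A)\ge d|A|/2\ge\beta dm/2$. By Lemma~\ref{l: pairing}(a) and $dm/n\ge L/2$, the failure probability is at most
\[
k^24^me^{-\beta^2dm^2/(2n)}\le k^2\Big(4e^{-\beta^2L/4}\Big)^m=e^{-\Omega(n)}.\qedhere
\]
\end{proof}

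\subsection{Proofs of Theorems~\ref{th: main} and~\ref{th: matchings}}
\begin{proof}[Proof of Theorem~\ref{th: matchings}]
By the three claims, with probability $1-O(1/n)$ the graph $G(n,d)$ satisfies \ref{g: sparse}, \ref{g: expand} and the conclusion of Claim~\ref{c: large}. Fix such a graph, and let $V_1,\ldots,V_k$ be given by Proposition~\ref{prop: main}.

Suppose that there is no perfect matching between $V_i$ and $V_j$ for some $i\ne j$. By Hall's theorem, some $A\subseteq V_i$ has $|N(A,V_j)|<|A|$. Put $B\coloneqq V_j\setminus N(A)$. Then $e(A,B)=0$, and so $|N(B,V_i)|\le m-|A|<|B|$. By \ref{p: hall}, both $A$ and $B$ have more than $2\beta m$ vertices. By \ref{p: close}, both $A\cap U_i$ and $B\cap U_j$ have more than $\beta m$ vertices. No edge joins these two sets, contrary to Claim~\ref{c: large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: main}]
There are fewer than $d$ values of $k$ to consider, so \textbf{whp} the conclusion of Theorem~\ref{th: matchings} holds for all of them. The one-vertex tree is trivial. Let $T$ be a tree on $\br{k}$ with $2\le k\le(1-\epsilon)d/\log d$, and choose a perfect matching between $V_i$ and $V_j$ for each edge $\{i,j\}$ of $T$. Following these matchings along the path of $T$ from $1$ to $i$ defines a bijection $\varphi_i\colon V_1\to V_i$. For each $v\in V_1$, the map $i\mapsto\varphi_i(v)$ embeds $T$ in the graph. These $\lfloor n/k\rfloor$ copies of $T$ are vertex-disjoint, so they form a $T$-factor.
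\end{proof}

\end{document}
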